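\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\im}{\operatorname{Im}}

\title[A short proof of the semicircle law]{A short proof of the semicircle law for matrices with independent diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friesen and L\"owe proved the almost sure semicircle law for real symmetric random matrices whose diagonals are independent and have summable covariances. We give a short proof of their theorem, based on a single second moment inequality for the entries of the resolvent. It needs no combinatorics, no comparison with a Gaussian ensemble and no separate concentration estimate.
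\end{abstract}

\maketitle

\section{Introduction}

The semicircle law is the basic limit theorem for the eigenvalues of large random matrices. It goes back to Wigner \cite{Wig58}, and almost sure versions were obtained by Arnold \cite{Arn71}. Both authors work with entries that are independent up to symmetry. Dependence may change the limit: Bryc, Dembo and Jiang \cite{BDJ06} showed that random Toeplitz matrices, which are constant along each diagonal, have a limiting eigenvalue distribution with unbounded support.

Friesen and L\"owe \cite{FL13b} studied the ensembles between these two extremes, in which different diagonals are independent but each diagonal is a correlated process. They proved that the semicircle law holds almost surely if the covariances along the diagonals are summable. Their proof expands traces of powers and sorts the terms by partitions. The sum is reduced to pair partitions, then to pairs of opposite orientation, and then to non-crossing partitions, whose contributions are counted. A second counting argument, for four closed paths at a time, bounds the fourth central moments. The extensions to other correlation structures in \cite{FL13a} and \cite{Low19} also rely on moments; see \cite{KK16} for a survey.

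Another possible route is the general theory of sums of independent random matrices. Such a sum can be compared with a Gaussian matrix, by the work of Brailovskaya and van Handel \cite{BvH24} or its recent simplification by Tropp \cite{Tro26}. The Gaussian matrix can in turn be compared with a model from free probability \cite{BBvH23}. Both comparisons are substantial theorems, and one still has to identify the limit of the free model and to control the fluctuations.

The purpose of this note is to give a direct proof that avoids both the counting and the comparisons. Let $\Lambda$ be the largest mean square distance between an entry of the resolvent and the value predicted by the semicircle law. By resampling one diagonal at a time, we show that
\[
 \Lambda\le \tfrac14\Lambda+Cn^{-1/4}
\]
when the spectral parameter is far enough from the real axis. This inequality controls the mean and the fluctuations together, and it makes no distinction between diagonal and off-diagonal entries. Interlacing of eigenvalues then turns the polynomial rate into almost sure convergence.

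The individual devices are known. Resampling one summand is due to Stein \cite{Ste86}, and is applied to random matrices in \cite{MJC14} and \cite{Tro26}. Approximate integration by parts for resolvents was developed by Khorunzhy, Khoruzhenko and Pastur \cite{KKP96}. Resolvent arguments far from the real axis are classical for Gaussian matrices with summable correlations, see \cite{BKV96} and \cite{PS11}. Closest to our main step is the method of He, Knowles and Rosenthal \cite{HKR18}, who bound moments of an error term in terms of themselves in order to prove local laws for independent entries. The interlacing argument is taken from \cite[Section 2.4]{Tao12}. Our contribution is the observation that, with whole diagonals as summands and with $\Lambda$ as the unknown, a first order expansion already closes the estimate.

Section 2 describes the model and states the theorem. The proof is given in Section 3. In Section 4 we look at two examples that the proof covers although they need not satisfy the original assumptions.

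\section{Main Results}

Throughout, $\mu$ is the standard semicircle distribution, with density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. Given real random variables $a(p,q)$, $1\le p\le q<\infty$, we put $a(q,p)=a(p,q)$ and
\[
 X_n=\frac1{\sqrt n}\,\big(a(p,q)\big)_{1\le p,q\le n},\qquad n\in\N .
\]
The assumptions are those of \cite{FL13b}:

\begin{enumerate}
 \item[(C1)] every $a(p,q)$ has mean $0$ and variance $1$, and
 \[
  m_k:=\sup_{p,q}\E|a(p,q)|^k<\infty\qquad\text{for all }k\in\N;
 \]
 \item[(C2)] the processes $(a(p,p+r))_{p\in\N}$, $r\in\N_0$, are independent of each other;
 \item[(C3)] for $\tau\in\N_0$, the number $\cov(\tau):=\E[a(p,q)\,a(p+\tau,q+\tau)]$ does not depend on $p$ and $q$;
 \item[(C4)] $\sum_{\tau=0}^\infty|\cov(\tau)|<\infty$.
\end{enumerate}

Write $\lambda_1^{(n)}\le\dots\le\lambda_n^{(n)}$ for the eigenvalues of $X_n$, and
\[
 \mu_n=\frac1n\sum_{k=1}^n\delta_{\lambda_k^{(n)}}
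\]
for their empirical distribution.

\begin{theorem}[Friesen and L\"owe]\label{main}
Under the conditions (C1)--(C4), the measures $\mu_n$ converge weakly to $\mu$ as $n\to\infty$, almost surely and in expectation.
\end{theorem}

\begin{rem}\label{weaker}
The proof uses less than is assumed. Of the moment bounds in (C1) it needs only $m_{12}<\infty$. Conditions (C3) and (C4) serve only to establish \eqref{rowsum} below with some constant $K\ge4$ independent of $n$, so stationarity plays no role. We do not try to recover the results for non-summable covariances in \cite{FL13a} and \cite{Low19}.
\end{rem}

\section{Proof of Theorem \ref{main}}

The Stieltjes transform of a probability measure $\nu$ on $\R$ is $s_\nu(z)=\int(x-z)^{-1}\,\nu(dx)$, $\im z>0$. We will use three textbook facts.

\begin{enumerate}
 \item[(F1)] The transform $s=s_\mu(z)$ of the semicircle distribution satisfies $s^2+zs+1=0$ (see \cite[Lemma 2.11]{BS10}).
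 \item[(F2)] If $\nu_n$ and $\nu$ are probability measures and $s_{\nu_n}\to s_\nu$ pointwise on a set with an accumulation point in the open upper half-plane, then $\nu_n\to\nu$ weakly (see \cite{GH03}). Indeed, by the identity theorem every vague limit point of $(\nu_n)$ has the transform $s_\nu$, and so equals $\nu$.
 \item[(F3)] Let $B$ be an $N\times N$ principal submatrix of a real symmetric $n\times n$ matrix $A$. If $B$ has exactly $k$ eigenvalues in $(-\infty,t]$, then $A$ has between $k$ and $k+n-N$ eigenvalues there (Cauchy interlacing, see \cite[Section 1.3]{Tao12}).
\end{enumerate}

Fix $n$, write $X=X_n$, and let $\|\cdot\|$ be the operator norm. We split $X$ into its diagonals,
\[
 X=D_0+\dots+D_{n-1},
\]
where $D_r$ keeps the entries $X_{pq}$ with $|p-q|=r$ and is zero elsewhere. The matrices $D_r$ are symmetric, centered and independent. In particular, $X_{kl}$ is uncorrelated with $X_{pq}$ unless $(k,l)$ equals $(p+\tau,q+\tau)$ or $(q+\tau,p+\tau)$ for some $\tau\in\Z$. In that case the covariance is $\cov(|\tau|)/n$. Therefore, for all $p$ and $q$,
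\begin{equation}\label{rowsum}
 \sum_{k,l=1}^n\big|\E[X_{pq}X_{kl}]\big|\le\frac Kn,
\end{equation}
where $K:=4\sum_{\tau\ge0}|\cov(\tau)|$. Note that $4\le K<\infty$. We need three more elementary bounds.

\begin{lemma}\label{basic}
The matrix $X$ has the following properties.
\begin{enumerate}
 \item[(i)] $\sum_r\E\|D_r\|^3\le 8\,m_{12}^{1/4}\,n^{-1/4}$.
 \item[(ii)] All entries of $\E[X^2]-I$ have modulus at most $1/n$.
 \item[(iii)] $\E|u^TXv|^2\le K/n$ for all $u,v\in\C^n$ of Euclidean length at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrix $D_r$ is a sum of at most two weighted shifts, so $\|D_r\|\le2n^{-1/2}M_r$ with $M_r=\max_{p\le n-r}|a(p,p+r)|$. Moreover, $\E[M_r^3]\le(\E[M_r^{12}])^{1/4}\le(n\,m_{12})^{1/4}$. Now sum over the $n$ values of $r$.

(ii) The sum $\sum_k\E[X_{pk}X_{kq}]$ equals $1$ if $p=q$. If $p\ne q$, a nonzero term requires $|p-k|=|k-q|$, that is $k=(p+q)/2$. This single term has modulus at most $1/n$.

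(iii) Put $w_{pq}=|u_pv_q|$, so that $\sum_{p,q} w_{pq}^2\le1$. By \eqref{rowsum},
\[
 \E|u^TXv|^2\le\sum_{p,q,k,l}\big|\E[X_{pq}X_{kl}]\big|\,\frac{w_{pq}^2+w_{kl}^2}2\le\frac Kn. \qedhere
\]
\end{proof}

Next, fix $z$ with $\im z\ge K$ and put
\[
 s=s_\mu(z),\qquad G=(X-zI)^{-1},\qquad H=G-sI .
\]
Both $|s|$ and $\|G\|$ are at most $1/K$, and so $\|H\|\le2/K\le1$. From $XG=I+zG$ and (F1) we get
\begin{equation}\label{identity}
 H=-s\,(XG+sG).
\end{equation}
We want to show that the entries of $H$ are small. So fix indices $i,j$ and let $h=\overline{H_{ij}}$. By \eqref{identity}, the second moment $\E|H_{ij}|^2=\E[hH_{ij}]$ can be computed once we know $\E[hXG]$. The next lemma does this by an approximate integration by parts. For a real symmetric matrix $\Delta$, let
\[
 L(\Delta)=h\,G\Delta G+\overline{(G\Delta G)_{ij}}\;G .
\]
This is minus the derivative of $hG$, as a function of $X$, in the direction $\Delta$. It is real linear in $\Delta$.

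\begin{lemma}\label{parts}
Let $Y=D_0'+\dots+D_{n-1}'$ be an independent copy of $X$, split into its diagonals. Then
\[
 \E[hXG]=-\E[YL(Y)]+R,\qquad\text{where}\quad\|R\|\le\sum_r\E\|D_r\|^3 .
\]
\end{lemma}

\begin{proof}
Let $\tilde G$ and $\tilde h$ be defined like $G$ and $h$, with $X+\Delta$ in place of $X$. Then $\|\tilde G\|\le1/K$, and the resolvent identity gives
\[
 \tilde G-G=-G\Delta\tilde G=-G\Delta G+G\Delta G\Delta\tilde G .
\]
The difference $\tilde h-h$ is the conjugate of the $(i,j)$ entry of this matrix. Inserting both into $\tilde h\tilde G-hG=h(\tilde G-G)+(\tilde h-h)G+(\tilde h-h)(\tilde G-G)$, we find
\begin{equation}\label{taylor}
 \|\tilde h\tilde G-hG+L(\Delta)\|\le(2+1+1)K^{-4}\|\Delta\|^2\le\tfrac14\|\Delta\|^2 .
\end{equation}

Now take $\Delta=D_r'-D_r$, which resamples the $r$-th diagonal. By (C2), the pairs $(D_r,X)$ and $(D_r',X+\Delta)$ have the same distribution. Hence
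\[
 \E[D_r\,hG]=\E[D_r'\,\tilde h\tilde G]=\E\big[D_r'\,\big(hG+L(D_r)-L(D_r')\big)\big]+R_r,
\]
where, by \eqref{taylor} and H\"older's inequality,
\[
 \|R_r\|\le\tfrac14\,\E\big[\|D_r'\|\,(\|D_r'\|+\|D_r\|)^2\big]\le\E\|D_r\|^3 .
\]
The matrix $hG+L(D_r)$ is a function of $X$, while $D_r'$ is centered and independent of $X$. So this part contributes nothing, and
\[
 \E[D_r\,hG]=-\E[D_r'L(D_r')]+R_r .
\]
For the same reason, $\E[D_r'L(D_t')]=0$ whenever $t\ne r$. Summing over $r$ proves the lemma.
\end{proof}

\begin{lemma}\label{entries}
There is a constant $C$, depending only on $K$ and $m_{12}$, such that
\[
 \Lambda:=\max_{k,l}\E|H_{kl}|^2\le Cn^{-1/4}.
\]
\end{lemma}

\begin{proof}
Choose $i,j$ so that the maximum is attained. By \eqref{identity} and Lemma \ref{parts},
\[
 \Lambda=\E[hH_{ij}]=s\,\big(\E[YL(Y)-shG]-R\big)_{ij}.
\]
Since $YGYG-sG=YHYG+s(Y^2-I)G$, this reads
\[
 \Lambda=s\,(T_1+T_2+T_3-R_{ij})
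\]
with
\begin{align*}
 T_1&=\E\big[h\,(YHYG)_{ij}\big],\\
 T_2&=s\,\E\big[h\,((Y^2-I)G)_{ij}\big],\\
 T_3&=\E\big[\overline{(GYG)_{ij}}\,(YG)_{ij}\big].
\end{align*}
In each term we integrate over $Y$ first, keeping $X$ fixed.

The Cauchy--Schwarz inequality gives $\E|hH_{kl}G_{pj}|\le\Lambda/K$. Using \eqref{rowsum} for each of the $n$ values of $k$, we obtain
\[
 |T_1|\le\sum_{k}\sum_{l,p}\big|\E[Y_{ik}Y_{lp}]\big|\;\E|hH_{kl}G_{pj}|\le n\cdot\frac Kn\cdot\frac\Lambda K=\Lambda .
\]
By Lemma \ref{basic}(ii), the rows of $\E[Y^2]-I$ have length at most $n^{-1/2}$. The rows and columns of $G$ have length at most $1$, so $|T_2|\le n^{-1/2}$. Finally, both $(GYG)_{ij}$ and $(YG)_{ij}$ are of the form $u^TYv$, where $u$ and $v$ depend only on $X$ and have length at most $1$. Thus $|T_3|\le K/n$ by Lemma \ref{basic}(iii) and the Cauchy--Schwarz inequality.

Bounding $R_{ij}$ by Lemma \ref{basic}(i) and recalling that $|s|\le\frac14$, we arrive at
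\[
 \Lambda\le\frac14\Big(\Lambda+n^{-1/2}+\frac Kn+8\,m_{12}^{1/4}\,n^{-1/4}\Big).
\]
As $\Lambda$ is finite, the claim follows.
\end{proof}

We can now prove the theorem. Since $s_{\mu_n}(z)-s_\mu(z)=\frac1n\sum_kH_{kk}$, Lemma \ref{entries} shows that
\[
 \E|s_{\mu_n}(z)-s_\mu(z)|^2\le Cn^{-1/4}\qquad\text{whenever }\im z\ge K .
\]
This bound is summable along the fifth powers $N=1^5,2^5,3^5,\dots$. Hence, almost surely, $s_{\mu_N}(z)\to s_\mu(z)$ along this subsequence for all $z$ in a fixed countable dense subset of $\{\im z\ge K\}$. By (F2), $\mu_N\to\mu$ weakly almost surely. Let $F_n$ and $F$ be the distribution functions of $\mu_n$ and $\mu$. As $F$ is continuous, $F_N\to F$ uniformly, almost surely.

For arbitrary $n$, let $N$ be the largest fifth power not exceeding $n$, so that $N/n\to1$. The matrix $\sqrt N X_N$ is the upper left corner of $\sqrt nX_n$. Thus (F3), with $t=x\sqrt n$, gives
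\[
 0\le F_n(x)-\frac Nn\,F_N\big(x\sqrt{n/N}\big)\le1-\frac Nn,\qquad x\in\R .
\]
It follows that, almost surely, $F_n(x)\to F(x)$ for all $x$. This is the almost sure statement. By dominated convergence, $\E\int f\,d\mu_n\to\int f\,d\mu$ for every bounded continuous $f$, which is the convergence in expectation. \qed

\section{Examples}

Stationary Gaussian Markov processes and stationary reversible finite Markov chains are treated in \cite[Section 4]{FL13b}. The following two examples make use of Remark \ref{weaker}.

\subsection{Moving averages with finitely many moments}
Let $\xi(p,r)$, $p\in\Z$, $r\in\N_0$, be independent and identically distributed, with mean $0$, variance $1$ and finite twelfth moment. Choose real numbers $b_0,b_1,\dots$ with $\sum_kb_k^2=1$ and $B:=\sum_k|b_k|<\infty$, and set
\[
 a(p,p+r)=\sum_{k=0}^\infty b_k\,\xi(p-k,r).
\]
These entries have mean $0$ and variance $1$, and (C2) and (C3) hold with $\cov(\tau)=\sum_kb_kb_{k+\tau}$. Moreover $\sum_\tau|\cov(\tau)|\le B^2$, and $m_{12}<\infty$ by Minkowski's inequality. So the semicircle law holds almost surely, even if all moments of order greater than twelve are infinite.

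\subsection{Inhomogeneous Markov chains}
Fill the diagonals with independent Markov chains on $\{-1,1\}$, each started from the uniform distribution. Suppose that the chain on the $r$-th diagonal changes sign between times $p$ and $p+1$ with probability $\theta(p,r)\in[\delta,1-\delta]$, where $0<\delta<\frac12$ is fixed. Then (C1) and (C2) hold, and
\[
 \big|\E[a(p,p+r)\,a(p+\tau,p+\tau+r)]\big|=\prod_{k=p}^{p+\tau-1}|1-2\theta(k,r)|\le(1-2\delta)^\tau .
\]
Condition (C3) fails in general, but \eqref{rowsum} holds with $K=2/\delta$. Again $\mu_n$ converges weakly to $\mu$ almost surely.

\end{document}
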